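# A short proof of the Lubotzky–Samuels–Vishne theorem on isospectral Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubotzky, Samuels and Vishne constructed isospectral non-isomorphic Cayley graphs of $\mathrm{PSL}_d(\mathbb F_{q^e})$ whose degree depends only on $d$ and $q$. Their proof uses Bruhat–Tits buildings, division algebras over global fields and the Jacquet–Langlands correspondence. We prove a stronger statement by two short computations in a group ring. Our two generating sets differ by the exchange of four elements. They are conjugate in the rational group ring, and a count of triangles modulo 2 distinguishes their graphs.

## 1. Introduction

A *generating set* of a finite group $G$ will always be closed under inverses and will not contain $1$. The Cayley graph $\mathrm{Cay}(G,S)$ joins $g$ to $gs$ for $g\in G$ and $s\in S$, so it is a connected simple graph of degree $|S|$. Two graphs are *isospectral* if their adjacency matrices have the same eigenvalues with multiplicity. An *isospectral pair of degree $r$* in $G$ is a pair of generating sets of size $r$ whose Cayley graphs are isospectral and not isomorphic.

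### Known results

**Theorem** (Lubotzky, Samuels and Vishne [LSV, Theorem 1]). *Let $d\ge5$, $d\ne6$, let $q$ be a prime power, and let $e\ge1$ satisfy $q^e>4d^2+1$. Then $\mathrm{PSL}_d(\mathbb F_{q^e})$ has an isospectral pair of each of the degrees*
$$r_1=2\,\frac{q^d-1}{q-1},\qquad r_2=\sum_{i=1}^{d-1}\binom di_q ,$$
*where $\binom di_q$ is the number of $i$-dimensional subspaces of $\mathbb F_q^d$.*

The proof in [LSV] takes congruence quotients of the Cartwright–Steger lattices. It obtains isospectrality from the Jacquet–Langlands correspondence in positive characteristic, and non-isomorphism from a non-commensurability theorem for arithmetic lattices. I know of no other proof of the full statement.

Two elementary methods were known.

- Babai [Ba] found isospectral pairs in dihedral groups. Abdollahi, Janbaz and Jazaeri [AJJ] obtained degree 6 in the dihedral group of order $2p$ for every prime $p\ge13$. See [LZ, §4.1] for further results.
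- A pair in a proper subgroup $H<G$ gives a pair in $G$, by taking the complements of the resulting disconnected Cayley graphs. See §5 of the published version of [LSV], and [AJJ, §2]. The degree is then at least $|G|/2$, so this method cannot give $r_1$ or $r_2$.

### What is new

**Theorem A.** *Let $G$ be a finite group generated by a subgroup $K\cong\mathrm{Sym}(4)\times C_2$ and $k$ further elements. Then $G$ has an isospectral pair of every degree $r$ with*
$$8k+7\le r\le |G|-34.$$

**Theorem B.** *For every $d\ge5$ and every finite field $F$, the group $G=\mathrm{PSL}_d(F)$ has an isospectral pair of every degree $r$ with $31\le r\le|G|-34$. If $F=\mathbb F_{q^e}$, this range contains $r_1$ and $r_2$.*

Theorem B contains the theorem of [LSV]. It removes the hypotheses $d\neq6$ and $q^e>4d^2+1$, and it allows a degree independent of both $d$ and $F$.

Theorem A also applies to $\mathrm{Sym}(n)$ for $n\ge6$, with $K=\mathrm{Sym}(4)\times\langle(56)\rangle$ and the one further generator $(1\,2\cdots n)$. So $\mathrm{Sym}(n)$ has an isospectral pair of every degree from $15$ to $n!-34$. This gives a bounded-degree answer to the question on symmetric groups in the introduction of the arXiv version of [LSV].

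Sections 2 and 3 contain the whole proof. They use no cited results and no computer calculation. Section 4, which is not needed for Theorems A and B, recovers two secondary results of [LSV] by the same method. The particular graphs of [LSV] have further properties that are not part of the theorem above: they come from Ramanujan complexes, whose higher Laplacians are also isospectral. We do not claim these properties for our graphs.

The conjugation we use is a form of Godsil–McKay switching [GM], performed on all cosets of a Klein four-group at once so that the result is again a Cayley graph. The splitting into $\pm1$ eigenspaces of an involution is familiar from 2-lifts [BL]. Counting common neighbours is a standard way to distinguish switched graphs; see [ABH].

## 2. Proof of Theorem A

We identify a subset of $G$ with the sum of its elements in the group ring $\mathbb QG$, and write $X[g]$ for the coefficient of $g$ in $X\in\mathbb QG$. We need two observations about a generating set $S$.

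- The adjacency operator of $\mathrm{Cay}(G,S)$ is right multiplication by $S$ on $\mathbb QG$. So generating sets that are conjugate by a unit of $\mathbb QG$ give isospectral graphs.
- The edge $\{g,gs\}$ lies in exactly $S^2[s]$ triangles. So
$$\omega(S)=\#\{s\in S: S^2[s]\text{ is odd}\}$$
counts the edges at any vertex that lie in an odd number of triangles. It is an isomorphism invariant of the graph.

### The construction

Write $K=\mathrm{Sym}(4)\times\langle t\rangle$, where $t$ has order 2. The *block* of $g\in G$ is the set
$$\{1,t\}\,\{g,g^{-1}\}\,\{1,t\}.$$
The blocks partition $G$. Each has at most 8 elements, and each is contained in $K$ or disjoint from $K$. Let $T$ be the union of

- the block $\{(13),\,t(13)\}$;
- a collection of blocks outside $K$, including the blocks of those of the $k$ given generators that lie outside $K$;
- optionally, the block of $(34)$, which has 2 elements;
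- optionally, the block of $(1234)$, which has 4 elements.

Then $tT=Tt=T$, and $T$ is disjoint from the subgroup $K_0=\mathrm{Alt}(4)\times\langle t\rangle$. Choose $\varepsilon\in\{0,1\}$ and put
$$\alpha=(123)+(132),\qquad \beta=(124)+(142),\qquad c=(12),$$
$$U=\alpha+t\beta,\qquad R=c+\varepsilon t+T.$$
Our two sets are
$$A=R+U=R+\alpha+t\beta,\qquad\quad B=R+tU=R+t\alpha+\beta .$$

Both are inverse-closed subsets of $G\setminus\{1\}$. Each contains $(12)$, $(13)$, $t(13)$ and one of $(124)$, $t(124)$, and these elements generate $K$. By the choice of $T$, both sets generate $G$.

### Step 1: the graphs are isospectral

The elements $p_\pm=(1\pm t)/2$ are orthogonal idempotents with sum $1$, and they are central in $\mathbb QK$. Put
$$\sigma=(34),\qquad w=p_++\sigma p_- .$$
Then $w^2=1$. Since $p_-T=Tp_-=0$, we have $wT=Tw=T$. Also $w$ commutes with $c$ and $t$. Hence $wRw=R$.

Conjugation by $\sigma$ exchanges $\alpha$ and $\beta$, and $U=p_+(\alpha+\beta)+p_-(\alpha-\beta)$. Therefore
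$$wUw=p_+(\alpha+\beta)+p_-(\beta-\alpha)=tU .$$
Thus $wAw^{-1}=B$.

### Step 2: the graphs are not isomorphic

We compute in $\mathbb ZG$ modulo 2. Writing $T=X(1+t)$ with $X\subset G$ gives $T^2=2XT\equiv0$. Also $\alpha^2=\alpha+2$ and $\beta^2=\beta+2$. Since $t$ commutes with $c$ and $T$, it follows that
$$R^2\equiv 1+\varepsilon+cT+Tc,\qquad U^2=(tU)^2\equiv\alpha+\beta+t(\alpha\beta+\beta\alpha).$$
Both $c$ and $t$ commute with $U$, and $tT=Tt=T$. So the cross terms $RU+UR$ and $R(tU)+(tU)R$ are both congruent to $TU+UT$. Hence
$$A^2\equiv B^2\equiv(\alpha+\beta)+(cT+Tc)+E, \tag{1}$$
where
$$E=1+\varepsilon+t(\alpha\beta+\beta\alpha)+TU+UT .$$

We evaluate (1) at the eight elements of $U\cup tU$. None of them occurs in $E$. Indeed, a product of a term of $\alpha$ and a term of $\beta$, in either order, moves both $3$ and $4$. And $TU+UT$ is supported outside $K_0$, because $U\subset K_0$ and $T\cap K_0=\emptyset$.

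Next, $(cT+Tc)[x]=T[cx]+T[xc]$, and this is unchanged if $x$ is replaced by $tx$. For $x\in\alpha$ we have $\{cx,xc\}=\{(13),(23)\}$, and for $x\in\beta$ we have $\{cx,xc\}=\{(14),(24)\}$. Of these four transpositions, only $(13)$ is in $T$. This gives the following table.

| $x$ lies in | $\alpha$ | $t\beta$ | $t\alpha$ | $\beta$ |
|---|---|---|---|---|
| $(\alpha+\beta)[x]$ | 1 | 0 | 0 | 1 |
| $(cT+Tc)[x]$ | 1 | 0 | 1 | 0 |
| parity of $A^2[x]$ and $B^2[x]$ | even | even | odd | odd |

So the four elements of $A\setminus R$ contribute $0$ to $\omega(A)$, while the four elements of $B\setminus R$ contribute $4$ to $\omega(B)$. By (1), the elements of $R$ contribute equally to both. Hence
$$\omega(B)=\omega(A)+4,$$
and the graphs are not isomorphic.

### Step 3: the degree

We have $|A|=|B|=7+N+j$, where $N=|T\setminus K|$ and $j$ is the total size of the optional pieces used. These pieces are $\{t\}$ and the two optional blocks. They have sizes $1,2,4$, so $j$ can be any of $0,1,\dots,7$.

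The smallest allowed value $N_0$ of $N$ is at most $8k$. Adding the remaining blocks outside $K$ one at a time raises $N$ from $N_0$ to $|G|-48$ in steps of at most 8. So every degree from $N_0+7$ to $|G|-34$ occurs. ∎

## 3. Proof of Theorem B

We check that Theorem A applies to $G=\mathrm{PSL}_d(F)$ with $k=3$, and that $r_1,r_2$ lie in its range.

**The subgroup.** It suffices to embed $\mathrm{Sym}(6)$ in $G$. Let $\rho$ be its action by coordinate permutations on the five-dimensional space $\{x\in F^6:\sum x_i=0\}$. This action is faithful: if $\pi(i)\ne i$ and $j\notin\{i,\pi(i)\}$, then $\pi$ changes the support of $e_i-e_j$.

Since $\det\rho(\pi)=\pm1$, the map $\pi\mapsto(\det\rho(\pi))\,\rho(\pi)$ is a homomorphism to $\mathrm{SL}_5(F)$. Compose it with the natural maps $\mathrm{SL}_5(F)\hookrightarrow\mathrm{SL}_d(F)\to G$. If $\pi$ is in the kernel, then $\rho(\pi)$ is scalar, so $\pi$ is central in $\mathrm{Sym}(6)$, so $\pi=1$.

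**Three generators.** Let $\zeta$ generate $F^\times$, and let $E_{ij}$ denote the matrix units. Take
$$u=I+E_{12},\qquad h=\mathrm{diag}(\zeta,1,\zeta^{-1},1,\dots,1),$$
and a monomial matrix $v$ of determinant 1 with underlying permutation $(1\,2\cdots d)$. Conjugating $u$ by powers of $h$ gives $I+\lambda E_{12}$ for all $\lambda\ne0$. Conjugating these by powers of $v$ gives all $I+\lambda E_{i,i+1}$, with indices modulo $d$. The identity
$$[I+\lambda E_{ij},\,I+E_{jl}]=I+\lambda E_{il}\qquad(i,j,l\text{ distinct})$$
then gives all elementary matrices. So $u,h,v$ generate $\mathrm{SL}_d(F)$, and their images generate $G$.

**The degrees.** Let $F=\mathbb F_{q^e}$. Every subspace of $\mathbb F_q^d$ is the row space of an upper triangular $d\times d$ matrix, so
$$62\le r_1\le r_2\le q^{d(d+1)/2}.$$
The products of a lower and an upper unitriangular matrix are all distinct and have top left entry 1, so they remain distinct in $G$. As $d\ge5$, this gives
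$$|G|\ge q^{d(d-1)}\ge 32\,q^{d(d+1)/2}\ge 32\,r_2. \tag{2}$$
Hence $31\le r_1\le r_2\le|G|-34$. ∎

## 4. Two supplements

### More than two generating sets

The method of [LSV] gives $\varphi(d)/2$ generating sets with isospectral, pairwise non-isomorphic graphs. Ours gives at least as many.

**Proposition C.** *Let $d\ge5$ and $m=\lfloor(d-1)/2\rfloor$. For $r=r_1$ and for $r=r_2$, the group $G=\mathrm{PSL}_d(\mathbb F_{q^e})$ has $m$ generating sets of size $r$ whose Cayley graphs are isospectral and pairwise non-isomorphic.*

*Proof.* Since $2m+1$ is odd and at most $d$, the argument of Section 3 embeds $\mathrm{Sym}(2m+2)$ in $G$. So $G$ has a proper subgroup $K=\mathrm{Sym}(2m)\times\langle t\rangle$. Let
$$P=\{3,4,\dots,2m\},\qquad I_0=\{3,5,\dots,2m-1\}.$$
Define $T$ and $R$ as in Section 2, but with the blocks of all $(1\,i)$, $i\in I_0$, in place of the block of $(13)$. Put $\alpha_i=(1\,2\,i)+(1\,i\,2)$. For $I\subset P$ with $|I|=m-1$, put
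$$U_I=\sum_{i\in I}\alpha_i+t\sum_{i\in P\setminus I}\alpha_i,\qquad A_I=R+U_I .$$
The group $\langle A_I\rangle$ contains $t$, $(12)$ and all $(1\,2\,i)$. Hence it contains $K$, and so equals $G$.

If $\sigma\in\mathrm{Sym}(P)$ maps $I$ to $I'$, then, as in Step 1, the unit $p_++\sigma p_-$ conjugates $A_I$ to $A_{I'}$. Its inverse is $p_++\sigma^{-1}p_-$. So the graphs are isospectral.

As in Step 2,
$$A_I^2\equiv\sum_{i\in P}\alpha_i+(cT+Tc)+(1+\varepsilon)+(TU_I+U_IT)+Y_I \pmod 2,$$
where $Y_I$ is a sum of terms $\alpha_i\alpha_j$ and $t\alpha_i\alpha_j$ with $i\ne j$. Each term of $\alpha_i\alpha_j$ is an even permutation moving two points of $P$, so no element of $A_I$ occurs in $Y_I$. The other summands do not depend on $I$, because $tT=Tt=T$. So the contribution of $R$ to $\omega(A_I)$ is independent of $I$.

The computation of the table shows that the two elements of $U_I$ with index $i$ have odd coefficient in $A_I^2$ exactly when $i$ lies in the symmetric difference $I\triangle I_0$. Hence $\omega(A_I)$ is a constant plus $2|I\triangle I_0|$, and it takes $m$ different values.

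Finally, $|A_I|=6m-5+N+j$, so Step 3 gives every degree from $6m+19$ to $|G|-|K|$. This range contains $r_1$ and $r_2$. Indeed $6m+19\le3d+16\le2(2^d-1)\le r_1$, and $r_2\le|G|/2\le|G|-|K|$ by (2). ∎

### Arbitrarily many regular graphs of a fixed degree

Theorem 2 of [LSV] gives arbitrarily many isospectral non-isomorphic regular graphs of degree $r_1$ or $r_2$, for $d\ge3$. These degrees are at least 14, so the following statement contains that theorem.

**Proposition D.** *For all $r\ge11$ and $m\ge1$ there are $m$ connected $r$-regular graphs that are isospectral and pairwise non-isomorphic.*

*Proof.* Apply Section 2 to $G=K\times C_n$, where $K=\mathrm{Sym}(4)\times\langle t\rangle$ and $n\ge\max(m,r)$. The block of a generator of $C_n$ has 4 elements, so Step 3 gives sets $A,B$ of size $r$.

Order the $n$ cosets of $K$. For $0\le i\le n$, form $\Gamma_i$ from $\mathrm{Cay}(G,A)$ by replacing the $U$-edges with the $tU$-edges inside the first $i$ cosets. The graph $\Gamma_i$ is $r$-regular. It is connected, since each coset still induces a connected graph and the edges between cosets are unchanged.

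Regard group ring elements as operators of right multiplication. The adjacency operator of $\Gamma_i$ is $T+L_i$, where $L_i$ acts as $c+\varepsilon t+tU$ on the first $i$ cosets and as $c+\varepsilon t+U$ on the others. Let $W_i$ act as $w$ on the first $i$ cosets and as the identity on the others. Then $W_i^2=1$, and $W_iL_0W_i=L_i$ by Step 1. Also $T=p_+Tp_+$ and $W_ip_+=p_+W_i=p_+$, so $W_iTW_i=T$. Hence the $\Gamma_i$ are isospectral.

The operator $L_ip_+=p_+L_i$ is independent of $i$, so $L_iT$ and $TL_i$ are too. Moreover $L_i^2\equiv(c+\varepsilon t)^2+U^2\pmod2$ for all $i$. Thus $(T+L_i)^2\equiv A^2\pmod 2$. By the table, passing from $\Gamma_i$ to $\Gamma_{i+1}$ increases the number of edges lying in an odd number of triangles by $48\cdot4/2=96$. So the $\Gamma_i$ are pairwise non-isomorphic. ∎
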